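\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\rm TV}}

\title{\bf Atoms and Densities on the Poisson Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bouleau--Hirsch criterion for finite sums and products of multiple Poisson integrals: a vector of such variables has a density on the event that a truncated Malliavin matrix, built from first-order add-one costs, grows sufficiently fast. The kernels are only measurable, the underlying space has no differential structure, and no moment is required. A uniform version of the criterion turns convergence in law into convergence in total variation. As an application, we extend Shigekawa's theorem to multiple integrals of a large class of L\'evy noises, including purely atomic L\'evy measures. We also obtain a Kolmogorov--Rogozin inequality with the optimal exponent, and an extension to all orders of the continuity criterion for infinitely divisible laws. The proofs rely on a stability inequality for add-one costs, valid for almost surely finite variables.
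\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper shows how the {\bf add-one costs} of a polynomial functional of a {\bf Poisson measure} can be used to establish that its law has a {\bf density}, or that it has no {\bf atoms}.

On the Wiener space these questions have classical answers. A non-constant element of a finite sum of chaoses has a density (Shigekawa \cite{Shi}). A vector has a density on the event that its Malliavin matrix is invertible (Bouleau and Hirsch \cite{BH}). Small-ball probabilities are controlled by the inequality of Carbery and Wright \cite{CW}, and convergence in law to a non-degenerate limit holds in total variation \cite{NP,NNP}. The theory is built on the chain rule and on hypercontractivity, and both fail for the add-one cost calculus on the Poisson space; see Surgailis \cite{Sur} for the second point.

Our starting point is the work of Cristofaro and Peccati \cite{CP} on products of multiple Poisson integrals. Such a product need not be integrable, but it is annihilated by all add-one costs of sufficiently high order. In \cite{CP}, this fact is combined with a Poincar\'e inequality for almost surely finite variables in order to characterize square-integrability. We show that the same algebraic property, with no further assumption, supports a regularity theory for the law.

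\subsection{The problem}

Let $\eta$ be a Poisson measure on a measurable space $(\Z,\mathscr Z)$, with $\sigma$-finite intensity $\mu$. For $F=f(\eta)$, write $D_zF:=f(\eta+\delta_z)-f(\eta)$. For $q\ge1$, we call an a.s.\ finite $F$ a {\bf Poisson polynomial} of degree at most $q$, and write $F\in\Pol_q$, if
\[
D_{z_0}\cdots D_{z_q}F=0,\qquad \Prob\otimes\mu^{q+1}\text{-a.e.}
\]
The linear space $\Pol_q$ contains the multiple Wiener--It\^o integrals $I_k(f)$ with $k\le q$. By \cite[Lemma 4.2]{CP}, it contains every product $I_{k_1}(f_1)\cdots I_{k_m}(f_m)$ with $k_1+\cdots+k_m\le q$. It also contains the a.s.\ finite Poisson $U$-statistics of order at most $q$.

\medskip
\noindent{\bf Problem.} {\em Let $F=(F_1,\dots,F_d)\in\Pol_q^d$. Using only the random function $z\mapsto D_zF$:
\begin{itemize}
\item[\rm(i)] find conditions under which $F$ has a density;
\item[\rm(ii)] for $d=1$, bound the concentration function of $F$, and determine where atoms can occur.
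\end{itemize}}

For $\eps>0$, we define the {\bf truncated energy} and the {\bf truncated Malliavin matrix} of $F$ by
\[
N_F(\eps):=\int_\Z\Big(1\wedge\frac{|D_zF|^2}{\eps^2}\Big)\mu(dz),\qquad
\Gamma_F(\eps):=\frac1{\eps^2}\int_\Z D_zF\,(D_zF)^{\top}\,\1_{\{|D_zF|\le\eps\}}\,\mu(dz).
\]
We write $V_F(\eps)$ for the smallest eigenvalue of $\Gamma_F(\eps)$. These quantities are random, $V_F\le N_F$, and Theorem \ref{t:atoms} below implies that they are a.s.\ finite. The function $N_F$ is non-increasing, and $\eps^2N_F(\eps)$ is non-decreasing.

\begin{example}\label{ex:orey}
Let $q=d=1$ and $F=I_1(f)$. Then $F$ is infinitely divisible, and its L\'evy measure $\nu$ is the image of $\mu$ under $f$. The law of $F$ has an atom if and only if $\nu$ is finite \cite[Theorem 27.4]{Sato}. A density requires more than a large $N_F$, as observed by Orey \cite{Orey}. Indeed, take $\nu=\sum_n a_n^{-1}\delta_{a_n}$ with $a_n=2^{-3^n}$. Then $N_F(\eps)\ge\eps^{-1/3}$ for small $\eps$, whereas
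\[
|\E e^{2\pi{\rm i}F/a_n}|\ge\exp\Big(-2\pi^2a_n^{-2}\sum_{m>n}a_m\Big)\longrightarrow1 .
\]
Thus $F$ has no density. The obstruction is that $V_F$ is small along a sequence of scales.
\end{example}

\subsection{Existing results and main contributions}

Most known criteria for densities of Poisson functionals differentiate with respect to the position of a point. This is the case for the lent particle method of Bouleau and Denis \cite{BD}, applied to multiple integrals in \cite{Bou}, and for the methods of \cite{Kul,LSUV}, which move the jump times. They require a differential structure on $\Z$ and smooth kernels. Breton \cite{Bre} treated multiple stable integrals, whose L\'evy measure has a density. For polynomials in independent variables with bounded densities, see the recent paper \cite{Kos} and its references.

The closest result to ours is due to Picard \cite{Pic}; see also \cite{IK}. It uses add-one costs and allows singular L\'evy measures. It produces smooth densities, under a power-type condition on the intensity, moment estimates of all orders on iterated add-one costs, and a quantitative non-degeneracy assumption. Such estimates are not available for general kernels, since an element of a Poisson chaos may have no moment of order larger than two.

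Our main result needs none of these assumptions. For $l\ge2$, set
\begin{equation}\label{e:event}
E_l(F):=\Big\{V_F(2^{-k})>k^{24}\,N_F(2^{-k})^{2/3}\ \text{ for all }k\ge l\Big\},\qquad E(F):=\bigcup_{l\ge2}E_l(F).
\end{equation}
Throughout the paper, $Z$ is a standard Gaussian vector in $\R^d$, independent of everything else.

\begin{theorem}[\bf Densities]\label{t:main}
Let $q,d\ge1$.

\smallskip
\noindent\underline{\bf Part I.} If $F\in\Pol_q^d$, then $\Prob(\{F\in S\}\cap E(F))=0$ for every Lebesgue-null Borel set $S\subset\R^d$. In particular, $F$ has a density if $\Prob(E(F))=1$.

\smallskip
\noindent\underline{\bf Part II.} There is a constant $C=C(q,d)$ such that, for all $F\in\Pol_q^d$ and $l\ge2$,
\begin{equation}\label{e:tv}
\dTV\big(F,\,F+l^32^{-l}Z\big)\le3\,\Prob(E_l(F)^c)+3\,\Prob(N_F(1)>2^l)+\frac Cl .
\end{equation}
Moreover, if $F^{(n)}\in\Pol_q^d$ converges in law and $\lim_l\limsup_n\Prob(E_l(F^{(n)})^c)=0$, then $F^{(n)}$ converges in total variation.
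\end{theorem}

\begin{remark}\label{r:main}
\begin{enumerate}
\item The criterion is pathwise. It does not depend on $q$ or $d$, and involves no second-order add-one cost.

\item The event $E(F)$ occurs whenever $\liminf_{\eps\to0}\eps^\alpha V_F(\eps)>0$ and $\int|D_zF|^\beta\mu(dz)<\infty$, for some $0<\beta\le2$ and $\alpha>2\beta/3$. When $d=1$, it also occurs whenever $N_F>0$ and $\liminf_{\eps\to0}N_F(\eps/2)/N_F(\eps)>1$, because $N_F(\eps/2)-N_F(\eps)\le3V_F(\eps)$. In particular, it is enough that $N_F$ be regularly varying at zero with a negative index.

\item Let $A\in\mathscr Z$. Given the restriction of $\eta$ to $A^c$, $F$ is a.s.\ a polynomial in the restriction of $\eta$ to $A$. Hence {\bf Part I} remains true if the integrals defining $N_F$ and $\Gamma_F$ are taken over $A$.

\item The criterion is sufficient but not necessary, already for $q=1$. We do not claim that the exponents $2/3$ and $24$ are optimal. We do not know whether the factor $N_F^{2/3}$ can be dropped from \eqref{e:event} when $q\ge2$.
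\end{enumerate}
\end{remark}

For L\'evy noises, the criterion takes the same form as on the Wiener space. Let $\Z=T\times(\R\setminus\{0\})$ and $\mu=m\otimes\nu$, where $m$ is $\sigma$-finite and $\int u^2\nu(du)<\infty$. The {\bf L\'evy multiple integral} $J_k(g)$ of a symmetric $g\in L^2(m^k)$ is the Poisson multiple integral of $g(\tau_1,\dots,\tau_k)u_1\cdots u_k$. If $F=\E F+\sum_{k\le q}J_k(g_k)$, with $\R^d$-valued kernels, then
\[
D_{(\tau,u)}F=u\,G_\tau,\qquad G_\tau:=\sum_{k\le q}k\,J_{k-1}(g_k(\tau,\cdot)).
\]
Write $V_\nu(r):=r^{-2}\int_{|u|\le r}u^2\nu(du)$ and $N_\nu(r):=\int(1\wedge u^2/r^2)\nu(du)$.

\begin{corollary}[\bf Shigekawa's theorem for L\'evy chaos]\label{c:levy}
Assume that $\nu\ne0$ and
\begin{equation}\label{e:levy}
\lim_{r\to0}\frac{V_\nu(r)}{N_\nu(r)^{2/3}\log^{24}(1/r)}=\infty .
\end{equation}
Then the law of $F$, restricted to the event that $\int_TG_\tau G_\tau^\top\, m(d\tau)$ is invertible, is absolutely continuous. If $d=1$, then $F$ has a density unless it is constant.
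\end{corollary}

Condition \eqref{e:levy} holds for the purely atomic measures $\sum_n2^{\alpha n}\delta_{2^{-n}}$ with $0<\alpha<2$, and also for $\sum_nn^{\gamma}\delta_{2^{-n}}$ with $\gamma>74$.

We turn to point (ii) of the {\bf Problem}. Anticoncentration for Rademacher polynomials was introduced in the study of L\'evy chaos by Rosi\'nski and Samorodnitsky \cite{RS}. Nearly optimal bounds in terms of the coefficients of top degree were proved in \cite{MNV}, building on \cite{Kane}, and the optimal exponent appears in the recent note of Grebennikov \cite{Gre}. The next statement gives a pathwise bound on the Poisson space. A random variable is called {\bf local} if it is a function of the restriction of $\eta$ to a set of finite measure.

\begin{theorem}[\bf Concentration and atoms]\label{t:atoms}
Let $F\in\Pol_q$.

\smallskip
\noindent\underline{\bf Part I.} There is a constant $C=C(q)$ such that, for all $y\in\R$ and $\eps,r>0$,
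\begin{equation}\label{e:kr}
\Prob\big(|F-y|\le\eps,\ N_F(\eps)\ge r\big)\le\frac C{\sqrt r}.
\end{equation}

\noindent\underline{\bf Part II.} Let $\Lambda:=\{\mu(z:D_zF\ne0)<\infty\}$. Then:
\begin{itemize}
\item[\bf(i)] $\Prob(\{F=G\}\cap\Lambda^c)=0$ for every local $G$; in particular, the law of $F$ restricted to $\Lambda^c$ has no atoms;
\item[\bf(ii)] there are local variables $G_n$ such that $\Prob(\{F\ne G_n\}\cap\Lambda)\to0$.
\end{itemize}
\end{theorem}

For $q=1$, \eqref{e:kr} is the {\bf Kolmogorov--Rogozin inequality} for infinitely divisible laws. The exponent $1/2$ is attained by $F=\eta(B)$ with $\mu(B)=r$. {\bf Part II} shows that $\Lambda$ is exactly the event on which $F$ coincides with a local variable.

\subsection{Plan of the paper}

Section \ref{s:prelim} represents a Poisson polynomial as a polynomial on a random discrete cube. Section \ref{s:stab} proves the stability inequality for add-one costs. Section \ref{s:atoms} contains the proof of Theorem \ref{t:atoms}. Section \ref{s:dens} establishes a smoothing estimate at each dyadic scale, from which Theorem \ref{t:main} and Corollary \ref{c:levy} follow.

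\section{Preliminary notions}\label{s:prelim}

We use the standard properties of Poisson measures (marking, Laplace functional, Mecke formula) as presented in \cite{LP}. Without loss of generality, $\eta$ is a countable sum of Dirac masses. The letters $C,c$ denote positive constants that depend only on $q$ and $d$, and may change from line to line.

\subsection{Random cubes}

Fix $B\in\mathscr Z$ with $\mu(B)<\infty$, and a {\bf rate} $t\in(0,1]$. The {\bf cube} with parameters $(B,t)$ consists of a Poisson measure $\eta^0$ with intensity $\mu-t\mu|_B$, together with the points $z_1,\dots,z_n$ of an independent Poisson measure with intensity $2t\mu|_B$. Given the cube, let $x,x'$ be independent and uniform on $\{-1,1\}^n$. We write $\E_x$, $\Prob_x$ for averages over $x$ alone, and similarly for $x'$. Set
\[
\eta(x):=\eta^0+\sum_{i:\,x_i=1}\delta_{z_i},\qquad
\xi:=\sum_{i:\,x_i=-1}\delta_{z_i},\qquad
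\xi^*:=\sum_{i:\,x_i=x_i'=-1}\delta_{z_i}.
\]

\begin{lemma}\label{l:cube}
\begin{itemize}
\item[\rm(a)] $\eta(x)$ and $\xi$ are independent Poisson measures, with intensities $\mu$ and $t\mu|_B$.
\item[\rm(b)] The pair $(\eta(x),\eta(x'))$ has the law of $(\zeta_0+\zeta_1,\zeta_0+\zeta_2)$, where $\zeta_0,\zeta_1,\zeta_2$ are independent Poisson measures with intensities $\mu-\frac t2\mu|_B$, $\frac t2\mu|_B$, $\frac t2\mu|_B$. The measure $\xi^*$ is Poisson with intensity $\frac t2\mu|_B$, and is independent of this pair.
\item[\rm(c)] If $F=f(\eta)\in\Pol_q^d$, then a.s.\ the function $p(x):=f(\eta(x))$ is a polynomial of degree at most $q$ on $\{-1,1\}^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Points (a) and (b) follow from the marking theorem. By (a), a.s.\ all the add-one costs of order $q+1$ of $f$ at $\eta(x)$, taken along $q+1$ different points of $\xi$, vanish. Every value of $x$ has positive probability given the cube. Hence a.s.\ all mixed differences of $p$ of order $q+1$ vanish, which proves (c).
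\end{proof}

When a cube is in use, every functional of $\eta$ is evaluated at $\eta(x)$, and a prime indicates its value at $\eta(x')$. We write $p(x)=\sum_S\hat p(S)x^S$, where $x^S=\prod_{i\in S}x_i$, and
\[
\partial_ip(x):=p(x^{i\to1})-p(x^{i\to-1})=2\sum_{S\ni i}\hat p(S)x^{S\setminus\{i\}} .
\]
This function does not depend on $x_i$, and it equals $D_{z_i}F$ when $x_i=-1$.

\subsection{Three facts about Rademacher variables}

Let $P$ be an $\R^d$-valued polynomial of degree at most $q$ on $\{-1,1\}^n$. Bonami's inequality $\E_x|P|^4\le9^q(\E_x|P|^2)^2$ (see \cite[Chapter 9]{OD}) and the Paley--Zygmund inequality give
\begin{equation}\label{e:pz}
\Prob_x\Big(|P|^2\ge\tfrac12\E_x|P|^2\Big)\ge c_q:=\tfrac14\,9^{-q}.
\end{equation}
Second, a non-zero polynomial of degree at most $j$ is non-zero with probability at least $2^{-j}$ \cite[Chapter 3]{OD}. The third fact is a special case of a theorem of Zaitsev, combined with the Strassen--Dudley theorem.

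\begin{theorem}[\cite{Zai}]\label{t:zai}
Let $L=\sum_iv_ix_i$, where $v_i\in\R^d$ and $|v_i|\le\tau$, and let $\lambda>0$. Then $L$ can be coupled with a centred Gaussian vector $L^*$ having the same covariance, in such a way that $\Prob(|L-L^*|>\lambda)\le C_d\exp(-\lambda/(C_d\tau))$. The constant $C_d$ depends only on $d$.
\end{theorem}

\section{Stability inequalities for a.s.\ finite variables}\label{s:stab}

For real $u,v$, set
\[
\kappa(u,v):=\Big|\frac1{u+{\rm i}}-\frac1{v+{\rm i}}\Big|^2=\frac{(u-v)^2}{(1+u^2)(1+v^2)} .
\]
Since $1+v^2\le2(1+u^2)(1+(u-v)^2)$, one has
\begin{equation}\label{e:kappa}
\kappa(u,v)\ge\frac{1\wedge(u-v)^2}{4(1+u^2)^2}.
\end{equation}
The next lemma transfers to the Poisson space the estimate for rational functions presented in \cite[Section 2]{Gre}. The rank argument in its proof comes from that source.

\begin{lemma}\label{l:noise}
For every $G\in\Pol_q$ and every cube with rate $t$, one has $\E\,\kappa(G,G')\le8q\sqrt t$.
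\end{lemma}

\begin{proof}
Let $p$ be a real polynomial of degree at most $q$ on $\{-1,1\}^n$, and put $\phi:=1/(p+{\rm i})$. Let $\Pi_k$ be the orthogonal projection on the space $\mathcal V_k$ of complex polynomials of degree at most $k$. The operator $({\rm Id}-\Pi_k)\phi\,\Pi_k$ has norm at most one. It vanishes on $(p+{\rm i})\mathcal V_{k-q}\subset\mathcal V_k$, so its rank is at most $\sum_{k-q<j\le k}\binom nj$. The same quantity bounds its squared Hilbert--Schmidt norm. In the basis $(x^S)$, multiplication by $\phi$ has entries $\hat\phi(S_1\triangle S_2)$. Summing over $k$, we obtain
\[
q2^n\ge\sum_{S_1,S_2}(|S_1|-|S_2|)_+\,|\hat\phi(S_1\triangle S_2)|^2
=2^n\sum_S|\hat\phi(S)|^2\,\E_x\Big(\sum_{i\in S}x_i\Big)_+ .
\]
The last expectation is at least $\sqrt{|S|}/4$, so that $\sum_S\sqrt{|S|}\,|\hat\phi(S)|^2\le4q$. If $y$ is obtained from $x$ by flipping each coordinate independently with probability $t/2$, then
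\[
\E\,\kappa(p(x),p(y))=2\sum_S\big(1-(1-t)^{|S|}\big)|\hat\phi(S)|^2\le2\sum_S\sqrt{t|S|}\,|\hat\phi(S)|^2\le8q\sqrt t .
\]
Apply this bound on the cube with parameters $(B,1)$. There, the pair $(\eta(x),\eta(y))$ has the law described in Lemma \ref{l:cube}(b) for the rate $t$.
\end{proof}

We now pass from the values of a polynomial to its add-one costs. For $F\in\Pol_q^d$ and $\eps>0$, write $a(z):=D_zF/\eps$ and
\[
H(\eps):=\int_\Z\1_{\{|a(z)|\le2\}}\big(1\wedge|a(z)-a'(z)|^2\big)\,\mu(dz).
\]
This quantity measures how much the small add-one costs move when $\eta(x)$ is replaced by $\eta(x')$.

\begin{proposition}[\bf Stability of add-one costs]\label{p:stab}
For every cube with rate $t$, and all $\eps,s,v>0$,
\begin{equation}\label{e:stab}
\E\Big[\Big(1\wedge\frac{H(\eps)}v\Big)\1_{\{N_F(\eps)\le s\}}\Big]\le C\sqrt t\,\Big(1+\frac sv\Big).
\end{equation}
\end{proposition}

\begin{proof}
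Fix a set $K$ of finite measure, and let $y_1,\dots,y_m$ be the points of an independent Poisson measure with intensity $\mu|_K/s$. Put $A:=(a(y_j))_{j\le m}\in\R^{dm}$, and let $g$ be an independent standard Gaussian vector in $\R^{dm}$. For almost every choice of the $y_j$ and of $g$, the functional $\langle A,g\rangle$ belongs to $\Pol_q$. Hence Lemma \ref{l:noise} gives
\[
\E\,\kappa(\langle A,g\rangle,\langle A',g\rangle)\le8q\sqrt t .
\]
Given $A$ and $A'$, with probability at least $1/2$ one has both $|\langle A,g\rangle|\le2|A|$ and $|\langle A-A',g\rangle|\ge|A-A'|/2$. By \eqref{e:kappa}, it follows that
\[
\E\Big[e^{-|A|^2}\big(1-e^{-|A-A'|^2}\big)\Big]\le C\,\E\Big[\frac{1\wedge|A-A'|^2}{(1+|A|^2)^2}\Big]\le C\sqrt t .
\]
We compute the left-hand side with the Laplace functional of the points $y_j$. Given $\eta(x)$ and $\eta(x')$, it equals
\[
\exp\Big(-\frac1s\int_K(1-e^{-|a|^2})\,d\mu\Big)\Big[1-\exp\Big(-\frac1s\int_Ke^{-|a|^2}(1-e^{-|a-a'|^2})\,d\mu\Big)\Big].
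\]
The first factor is at least $e^{-N_F(\eps)/s}$. The integrand in the second factor is at least $c$ times the integrand of $H(\eps)$. Letting $K\uparrow\Z$, we obtain \eqref{e:stab} for $v=s$. The general case follows from $1\wedge(H/v)\le(1+s/v)(1\wedge(H/s))$.
\end{proof}

\section{Concentration functions and atoms}\label{s:atoms}

\subsection{Proof of Part I of Theorem \ref{t:atoms}}

We may assume that $y=0$, $\eps=1$ and $r\ge16$. By monotone convergence, it suffices to bound the probability of the event
\[
\Big\{|F|\le1,\ \int_B(1\wedge|D_zF|^2)\,\mu(dz)\ge r/2\Big\},
\]
uniformly over sets $B$ of finite measure. Use the cube with parameters $(B,t)$, where $t=16/r$. On this event, and given $\eta(x)$, the sum $\int(1\wedge|D_zF|^2)\,\xi(dz)$ has mean at least $8$, and its variance is at most its mean. It is therefore at least $4$ with probability at least $1/2$. So the probability to be bounded is at most $2\,\E\pi$, where
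\[
\pi:=\Prob_x\Big(|p(x)|\le1,\ \sum_i\partial_ip(x)^2\ge4\Big).
\]
We claim that $\pi\le C\Delta$, where $\Delta:=\E_x\E_{x'}\kappa(p(x),p(x'))$. Then \eqref{e:kr} follows from Lemma \ref{l:noise}.

Let $\bar p$ and $\sigma^2$ be the mean and the variance of $p$ on the cube. Apply \eqref{e:pz} to $x'\mapsto p(x')-p(x)$ and use \eqref{e:kappa}. For $|p(x)|\le4$, this gives
\[
\E_{x'}\kappa(p(x),p(x'))\ge c\,\Big(1\wedge\big(\sigma^2+(p(x)-\bar p)^2\big)\Big).
\]
If $\sigma\ge1$ or $|\bar p|\ge2$, the minimum equals $1$ whenever $|p(x)|\le1$, and thus $\pi\le C\Delta$. Otherwise $\Prob_x(|p|\le4)\ge3/4$, so that $\Delta\ge c\sigma^2$. In this case,
\[
\pi\le\frac14\,\E_x\sum_i(\partial_ip)^2=\sum_S|S|\,\hat p(S)^2\le q\sigma^2\le C\Delta .
\]
The claim is proved. \qed

\begin{remark}\label{r:tight}
Let $F\in\Pol_q^d$ and $L\ge1$. Since $N_F(1)\le L^2\sum_iN_{F_i}(L)$, inequality \eqref{e:kr} yields
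\[
\Prob(N_F(1)>r)\le\Prob(|F|>L)+CL/\sqrt r .
\]
Therefore $N_F$ is a.s.\ finite, and $N_F(1)$ is tight when $F$ ranges over a tight subset of $\Pol_q^d$.
\end{remark}

\subsection{Proof of Part II of Theorem \ref{t:atoms}}

Write $A:=\{z:D_zF\ne0\}$. As $\eps\downarrow0$, one has $N_F(\eps)\uparrow\mu(A)$. Hence \eqref{e:kr} implies that $\Prob(F=0,\ \mu(A)=\infty)=0$. Let $G$ be a function of $\eta|_B$, with $\mu(B)<\infty$. Applying this conclusion to $F-G$, conditionally on $\eta|_B$, proves {\bf(i)}.

For {\bf(ii)}, take sets $\Z_n\uparrow\Z$ of finite measure, and events $\Lambda_n\in\sigma(\eta|_{\Z_n})$ such that $\Prob(\Lambda\triangle\Lambda_n)\to0$. Let $F_{n,m}$ and $F_{n,\infty}$ be the values of $F$ after $\eta$ has been replaced by a fixed independent copy on $\Z_m\setminus\Z_n$ and on $\Z_n^c$, respectively. Approximating $F$ in probability by local variables shows that $F_{n,m}\to F_{n,\infty}$ in probability as $m\to\infty$.

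On the cube with parameters $(\Z_m\setminus\Z_n,1)$, the pair $(F,F_{n,m})$ is realized as $(p(x),p(-x))$, and $\Lambda_n$ depends only on $\eta^0$. If $p$ is not constant, some $\partial_ip$ is a non-zero polynomial of degree at most $q-1$. Then $\Prob_x(x_i=-1,\ \partial_ip\ne0)\ge2^{-q}$, and on this event $\xi(A)\ge1$. Consequently,
\[
\Prob(\{F\ne F_{n,m}\}\cap\Lambda_n)\le2^q\,\Prob(\{\xi(A)\ge1\}\cap\Lambda_n)\le2^q\,\E\big[(1\wedge\mu(A\setminus\Z_n))\1_{\Lambda_n}\big].
\]
The same bound holds for $m=\infty$, by Fatou's lemma along an a.s.\ convergent subsequence. On $\Lambda$, one has $\mu(A\setminus\Z_n)\to0$. Therefore $\Prob(\{F\ne F_{n,\infty}\}\cap\Lambda)\to0$. By Fubini's theorem, the independent copy can be frozen at a value which does not increase this probability. The resulting variables $G_n$ are local. \qed

\section{A smoothing estimate (and proof of Theorem \ref{t:main})}\label{s:dens}

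\subsection{A general statement}

Fix $F\in\Pol_q^d$. We compare Gaussian regularizations of $F$ at consecutive scales. The idea of obtaining a density from a local approximation at each scale is that of \cite{FP,BC}. Here the approximation is supplied by Proposition \ref{p:stab}.

Write $\eps_k:=2^{-k}$, $N_k:=N_F(\eps_k)$ and $H_k:=H(\eps_k)$. Define $w:\R^d\to\R^d$ by
\[
w(a):=a\ \text{ if }|a|\le1,\qquad w(a):=(2-|a|)_+\,a/|a|\ \text{ if }|a|>1 .
\]
This map is $1$-Lipschitz, and $|w(a)|\le1\wedge|a|$. Set
\[
W_k:=\min_{|e|=1}\int_\Z\langle e,w(D_zF/\eps_k)\rangle^2\,\mu(dz),\qquad\text{so that}\qquad V_F(\eps_k)\le W_k\le N_k .
\]
On any cube, the triangle inequality in $L^2(\mu)$, applied on the set $\{|D_zF|\le2\eps_k\}$, gives
\begin{equation}\label{e:onesided}
\sqrt{W_k'}\ge\sqrt{W_k}-2\sqrt{H_k},\qquad\sqrt{N_k'}\le\sqrt{N_k}+\sqrt{H_k}.
\end{equation}

Let $\psi(u):=1\wedge(2u-1)_+$, which vanishes for $u\le1/2$ and equals $1$ for $u\ge1$. Fix $l\ge2$, and define the {\bf localizing weights}
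\[
\Psi_j:=\psi\Big(\frac{W_j}{j^{24}N_j^{2/3}}\Big)\,\psi\Big(\frac{8^j}{N_j}\Big),\qquad\chi_k:=\prod_{j=l}^k\Psi_j\quad(l\le k\le\infty),
\]
with $\Psi_j:=0$ if $N_j=0$. Since $W_j\le N_j$ and $j\ge2$,
\begin{equation}\label{e:support}
\Psi_j>0\quad\Longrightarrow\quad W_j>\tfrac12\,j^{24}N_j^{2/3}\quad\text{and}\quad1<N_j<2\cdot8^j .
\end{equation}
Finally, for a Borel function $h:\R^d\to[0,1]$, put $h_k(y):=\E h(y+b_kZ)$, where $b_k:=k^3\eps_k$.

\begin{proposition}\label{p:scale}
For all $k\ge l\ge2$ and all $h$ as above,
\[
\big|\E\big[\chi_k\,(h_k-h_{k+1})(F)\big]\big|\le Ck^{-2}.
\]
\end{proposition}

\begin{proof}
We first split according to the size of $N_k$. For $s>0$, set
\[
\theta_s:=\chi_k\,\big(1-\psi(N_k/s)\big),\qquad\omega_s:=\theta_{2s}-\theta_s .
\]
Then $0\le\omega_s\le1$, and $\omega_s$ vanishes unless $s/2<N_k<2s$. By \eqref{e:support}, $\chi_k$ is the sum of the $3k+2$ weights $\omega_s$ with $s\in\{1,2,4,\dots,2^{3k+1}\}$. It is therefore enough to prove that, for each such $s$, the weight $\omega:=\omega_s$ satisfies
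\begin{equation}\label{e:goal}
\big|\E[\omega\,(h_k-h_{k+1})(F)]\big|\le Ck^{-2}\,\E\omega+Ck^{-3}.
\end{equation}

Let $W_{k,B}$ be defined like $W_k$, with the integral taken over $B$. Since $N_k<\infty$ a.s., one has $W_{k,B}\uparrow W_k$ as $B\uparrow\Z$. Choose $B$ of finite measure such that $\Prob(W_{k,B}<W_k/2)\le k^{-3}$. We work on the cube with parameters $(B,t)$, where
\[
t:=s^{-2/3}k^{-16}.
\]

\smallskip
\noindent{\bf Step 1: the weight is nearly constant on the cube.} We prove that
\begin{equation}\label{e:step1}
\E|\omega-\omega'|\le Ck^{-3}.
\end{equation}
Let $\theta$ be either $\theta_s$ or $\theta_{2s}$. By symmetry, $\E|\theta-\theta'|=2\,\E(\theta-\theta')_+$. On $\{\theta>0\}$, one has $1<N_j\le N_k<2s$ for all $l\le j\le k$. Put $u_j:=(1\wedge(H_j/N_j^{2/3}))^{1/2}$. If $u_j<1$, then \eqref{e:onesided} and \eqref{e:support} give
\[
W_j'\ge(1-Cu_j)W_j,\qquad N_j'\le(1+Cu_j)N_j .
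\]
Each factor of $\theta$ takes values in $[0,1]$, is non-decreasing in $W_j$, and is non-increasing in $N_j$. Moreover, $|\psi(u)-\psi(v)|\le2|\log(u/v)|$. It follows that
\[
(\theta-\theta')_+\le C\sum_{j=l}^ku_j\,\1_{\{1<N_j\le2s\}},
\]
the bound being trivial if some $u_j$ is larger than a small constant. We split the range of $N_j$ into intervals $(r/2,r]$ with $r=2,4,\dots,2s$, and apply Proposition \ref{p:stab} with $(r,(r/2)^{2/3})$ in place of $(s,v)$. This yields
\[
\E\big[u_j^2\,\1_{\{1<N_j\le2s\}}\big]\le C\sqrt t\sum_rr^{1/3}\le C\sqrt t\,s^{1/3}=Ck^{-8}.
\]
The Cauchy--Schwarz inequality and a sum over $j$ give \eqref{e:step1}.

\smallskip
\noindent{\bf Step 2: the cube has many nearly linear coordinates.} Write $a_i(x):=\partial_ip(x)/\eps_k$ and $\bar a_i:=\E_xa_i$. We call the cube {\bf regular} if there is a set $I\subset\{1,\dots,n\}$ such that
\begin{equation}\label{e:regular}
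\max_{i\in I}|\bar a_i|\le3,\qquad\sum_{i\in I}\bar a_i\bar a_i^\top\ge\frac{k^8}{64}\,{\rm Id},\qquad\sum_{i\in I}\E_x|a_i-\bar a_i|^2\le1 .
\end{equation}
This property does not involve $x$. We prove that
\begin{equation}\label{e:step2}
\Prob(\omega>0,\ \text{the cube is not regular})\le Ck^{-3}.
\end{equation}
Our candidate is $I(x):=\{i:x_i=-1,\ |a_i(x)|\le2\}$.

Suppose that $\omega>0$ and $W_{k,B}\ge W_k/2$. By \eqref{e:support} and $N_k>s/2$, one has $tW_{k,B}\ge k^8/8$. Write $w_z:=w(D_zF/\eps_k)$, and set
\[
M:=\int_Bw_zw_z^\top\,\mu(dz),\qquad\widehat M:=\int w_zw_z^\top\,\xi(dz).
\]
By Lemma \ref{l:cube}(a), and since $|w_z|\le1$ and $M\ge W_{k,B}\,{\rm Id}$,
\[
\E\Big[\big\|t^{-1}M^{-1/2}\widehat MM^{-1/2}-{\rm Id}\big\|_{\rm HS}^2\,\Big|\,\eta(x)\Big]=\frac1t\int_B|M^{-1/2}w_z|^4\mu(dz)\le\frac d{tW_{k,B}}\le\frac{8d}{k^8}.
\]
Hence $\widehat M\ge tM/2$, except with conditional probability at most $Ck^{-8}$. As $w(a)w(a)^\top\le aa^\top\1_{\{|a|\le2\}}$, this implies
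\begin{equation}\label{e:frame}
\sum_{i\in I(x)}a_i(x)a_i(x)^\top\ge\frac{k^8}{16}\,{\rm Id}.
\end{equation}

Next, consider
\[
Y:=\sum_{i\in I(x)}\1_{\{x_i'=-1\}}\big(1\wedge|a_i(x')-a_i(x)|^2\big),\qquad d_i:=\E_{x'}|a_i(x')-a_i(x)|^2 .
\]
The variable $Y$ is the integral against $\xi^*$ of the integrand of $H_k$. By Lemma \ref{l:cube}(b), its conditional mean given $(\eta(x),\eta(x'))$ is at most $tH_k/2$. Markov's inequality and Proposition \ref{p:stab} give
\begin{equation}\label{e:Y}
\Prob(Y\ge c_q/8,\ N_k\le2s)\le\E\big[(1\wedge CtH_k)\1_{\{N_k\le2s\}}\big]\le C\sqrt t\,(1+st)\le Ck^{-8}.
\end{equation}
Now fix the cube and $x$. The sign $x_i'$ is independent of $a_i(x')$. Thus, by \eqref{e:pz}, the $i$th term of $Y$ is at least $(1\wedge d_i)/2$ on an event of $\Prob_{x'}$-probability at least $c_q/2$. The average of the indicators of these events, with weights proportional to $1\wedge d_i$, lies in $[0,1]$ and has mean at least $c_q/2$. It is therefore at least $c_q/4$ with probability at least $c_q/4$. Consequently, if $\sum_{i\in I(x)}d_i\ge1$, then $\Prob_{x'}(Y\ge c_q/8)\ge c_q/4$. Comparing with \eqref{e:Y}, we obtain
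\[
\Prob\Big(N_k\le2s,\ \sum_{i\in I(x)}d_i\ge1\Big)\le Ck^{-8}.
\]

We have shown that on $\{\omega>0\}$, outside an event of probability at most $Ck^{-3}$, both \eqref{e:frame} and $\sum_{i\in I(x)}d_i<1$ hold. Since
\[
d_i=\E_x|a_i-\bar a_i|^2+|a_i(x)-\bar a_i|^2,
\]
the set $I=I(x)$ then satisfies the first and third conditions in \eqref{e:regular}. For every unit vector $e$, the triangle inequality gives $(\sum_{i\in I}\langle e,\bar a_i\rangle^2)^{1/2}\ge k^4/4-1\ge k^4/8$, which is the second condition. This proves \eqref{e:step2}.

\smallskip
\noindent{\bf Step 3: smoothing on a regular cube.} Fix a regular cube and a set $I$ as in \eqref{e:regular}. Decompose $p=p_0+L+R$, where
\[
p_0:=\sum_{S\cap I=\emptyset}\hat p(S)x^S,\qquad L:=\sum_{i\in I}\hat p(\{i\})x_i=\frac{\eps_k}2\sum_{i\in I}\bar a_ix_i .
\]
The variables $p_0$ and $L$ are independent. The coefficients of $L$ have norm at most $3\eps_k/2$, and its covariance $\Sigma$ satisfies $\Sigma\ge k^8\eps_k^2\,{\rm Id}/256$. Moreover,
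\[
\E_x|R|^2\le\sum_{i\in I}\ \sum_{S\ni i,\,|S|\ge2}|\hat p(S)|^2=\frac{\eps_k^2}4\sum_{i\in I}\E_x|a_i-\bar a_i|^2\le\eps_k^2 .
\]
Note that $1/2\le b_{k+1}/b_k\le2$, so that $h_k$ and $h_{k+1}$ are Lipschitz with constant $C/b_k$. Apply Theorem \ref{t:zai} with $\lambda=k\eps_k$, taking the pair $(L,L^*)$ independent of $p_0$. For $j\in\{k,k+1\}$, we obtain
\[
\big|\E_xh_j(p)-\E h_j(p_0+L^*)\big|\le C\Big(\frac{k\eps_k}{b_k}+e^{-ck}\Big)\le Ck^{-2}.
\]
The centred Gaussian laws with covariances $\Sigma+b_k^2\,{\rm Id}$ and $\Sigma+b_{k+1}^2\,{\rm Id}$ are at total variation distance at most $Cb_k^2/(k^8\eps_k^2)=Ck^{-2}$, as one sees by diagonalizing $\Sigma$. Hence, on every regular cube,
\begin{equation}\label{e:step3}
\big|\E_x(h_k-h_{k+1})(p)\big|\le Ck^{-2}.
\end{equation}

\smallskip
\noindent{\bf Step 4: conclusion.} Put $\bar\omega:=\E_x\omega$. Then $\E|\omega-\bar\omega|\le\E|\omega-\omega'|$ and $|h_k-h_{k+1}|\le1$. Therefore
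\[
\big|\E[\omega\,(h_k-h_{k+1})(F)]\big|\le\E|\omega-\omega'|+\E\big[\bar\omega\,|\E_x(h_k-h_{k+1})(p)|\big].
\]
We bound the first term by \eqref{e:step1}. For the second, we use \eqref{e:step3} on regular cubes and \eqref{e:step2} on the others. This gives \eqref{e:goal}.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:main}}

Let $h:\R^d\to[0,1]$ be continuous, so that $h_k\to h$ pointwise. For $m\ge l$, a telescoping sum and Proposition \ref{p:scale} give
\begin{equation}\label{e:tele}
\E[\chi_\infty h(F)]=\E[\chi_mh_m(F)]-\sum_{k\ge m}\E\big[(\chi_k-\chi_{k+1})h_{k+1}(F)\big]+\rho_m,\qquad|\rho_m|\le\frac Cm .
\end{equation}
The series has non-negative terms, and its sum is at most $\Prob(\chi_\infty<1)$. Since $N_j\le4^jN_F(1)$, we also have
\begin{equation}\label{e:incl}
E_l(F)\cap\{N_F(1)\le2^l\}\subset\{\chi_\infty=1\}.
\end{equation}

\noindent{\bf Part I.} By \eqref{e:tele}, one has $\E[\chi_\infty h(F)]\le b_m^{-d}\int h(y)\,dy+C/m$. By monotone convergence, this bound extends to the indicator of an open set. A Lebesgue-null set $S$ is contained in open sets of arbitrarily small measure. Hence $\E[\chi_\infty\1_{\{F\in S\}}]\le C/m$ for every $m\ge l$, and this expectation vanishes. By \eqref{e:incl},
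\[
\Prob\big(\{F\in S\}\cap E_l(F)\cap\{N_F(1)\le2^l\}\big)=0 .
\]
Let $l\to\infty$, and recall that $N_F(1)<\infty$ a.s.

\smallskip
\noindent{\bf Part II.} Taking $m=l$ in \eqref{e:tele} yields
\[
|\E h(F)-\E h_l(F)|\le3\,\Prob(\chi_\infty<1)+C/l .
\]
Together with \eqref{e:incl}, this proves \eqref{e:tv}. Now let $F^{(n)}$ converge in law to $X$. For fixed $l$, the sequence $F^{(n)}+b_lZ$ converges to $X+b_lZ$ in total variation, by Scheff\'e's lemma. Since $\dTV$ is lower semicontinuous for convergence in law, the triangle inequality gives
\[
\limsup_n\dTV(F^{(n)},X)\le2\limsup_n\dTV(F^{(n)},F^{(n)}+b_lZ).
\]
The right-hand side tends to zero as $l\to\infty$, by \eqref{e:tv}, the hypothesis and Remark \ref{r:tight}. \qed

\subsection{Proof of Corollary \ref{c:levy}}

Take sets $T_n\uparrow T$ of finite measure. Almost surely, $\int|G_\tau|^2m(d\tau)<\infty$. On the event that $\int G_\tau G_\tau^\top m(d\tau)$ is invertible, there are $n$, $L\ge1$ and $\lambda>0$ such that
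\[
\int_{T_n}G_\tau G_\tau^\top\,\1_{\{|G_\tau|\le L\}}\,m(d\tau)\ge\lambda\,{\rm Id}.
\]
Compute $V_F$ and $N_F$ with integrals over $T_n\times(\R\setminus\{0\})$. Keeping only the points with $|u|\le\eps/L$ in the first one, we get
\[
V_F(\eps)\ge\lambda L^{-2}\,V_\nu(\eps/L),\qquad N_F(\eps)\le N_\nu(\eps/L)\int_{T_n}(1+|G_\tau|^2)\,m(d\tau).
\]
By \eqref{e:levy}, the inequality in \eqref{e:event} then holds for all large $k$. The first assertion follows from Remark \ref{r:main}(3) and a union over $n$.

For $d=1$, we argue by induction on the largest $q$ such that $g_q\ne0$. The set of those $\tau$ for which $g_q(\tau,\cdot)\ne0$ has positive measure. For almost every such $\tau$, the variable $G_\tau$ is a non-zero constant if $q=1$, and has a density by the induction hypothesis if $q\ge2$. In both cases $G_\tau\ne0$ a.s. By Fubini's theorem, $\int G_\tau^2\,m(d\tau)>0$ a.s., and so $F$ has a density. \qed

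\end{document}
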